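\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Mandelbrot cascades on planar curves]{A short proof of the Fourier
dimension formula for Mandelbrot cascades on planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ryou and Suomala proved that the Fourier dimension of a Mandelbrot cascade on a
planar $C^2$ curve with nonvanishing curvature is the infimum of its lower
pointwise dimensions. We give a short proof in which a single square function
estimate covers all frequencies and all generations. No moment assumption beyond
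the Kahane--Peyri\`ere condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\eta$ be a finite measure on the plane. Its Fourier transform and its
\emph{Fourier dimension} are
\[
\widehat\eta(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\eta(x)\,,\qquad
\dim_F\eta=\sup\bigl\{0\le s<2\,:\,|\widehat\eta(\xi)|=O(|\xi|^{-s/2})\bigr\}\,.
\]

The question of how fast the Fourier transform of a multiplicative cascade decays
goes back to Mandelbrot \cite{Mandelbrot} and Kahane \cite{Kahane}. For cascades
on cubes it was answered by Chen, Han, Qiu and Wang \cite{CHQW} and by Chen, Li
and Suomala \cite{CLS}, in terms of the correlation dimension. Ryou and Suomala
\cite{RS} found that on a curve with nonvanishing curvature the answer is given
instead by the smallest lower pointwise dimension. They allow any base $b$ and
dependent weights, and assume that all moments are finite. For dyadic cascades
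with independent, identically distributed weights, the moment assumption was
removed by Cai, Cheng, Fang, Li, Qu and Xiao \cite{CCFLQX} on the circle and by
Cai, Fang and Qu \cite{CFQ} on general curves. Orsoni and Verreault \cite{OV}
proved an analogous formula for Gaussian multiplicative chaos on smooth uniformly
strictly convex hypersurfaces.

The purpose of this paper is to give a short proof of the theorem of Ryou and
Suomala. Let $\gamma\colon[0,1]\to\R^2$ be a $C^2$ map with
$\det(\gamma'(t),\gamma''(t))\neq0$ for all $t$. Let $W=(W_i)_{i=0}^{b-1}$ be a
random vector with non-negative, possibly dependent, entries such that
\begin{equation}\label{eq:W}
\E(W_i)=1\ \text{ for all } i\,,\qquad \sum_i\E(W_i\log W_i)<b\,.
\end{equation}
Logarithms are always to base $b$. Let $\mu$ be the image under $\gamma$ of the
$b$-adic cascade generated by $W$ (see Section \ref{sec:model}), and put
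\begin{gather*}
\dim(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\,,\qquad
\alpha_{\min}=\inf_{x\in\spt\mu}\dim(\mu,x)\,,\\
\tau(q)=q-\log\sum_i\E(W_i^q)\,,\qquad
\alpha=\sup_{q\ge1}\frac{\tau(q)}{q}\,,
\end{gather*}
with $\tau(q)=-\infty$ if one of the moments is infinite.

\begin{theorem}\label{thm:main}
Almost surely on non-extinction, $\dim_F\mu=\alpha_{\min}=\alpha$.
\end{theorem}

When all moments of $W$ are finite, this is \cite[Theorem 1.1]{RS}. The statement
also contains the dimension formulas of \cite{CFQ} for arcs and Jordan curves.

The difficulty lies in the lower bound. In \cite{RS}, each martingale difference
of $\widehat\mu(\xi)$ is treated according to three ranges of $|\xi|$, and the
curve is cut into bands according to the size of $\xi\cdot\gamma'$. The proof
then uses mixed moment sums over two scales and a concentration inequality on a
grid of frequencies. The proof in \cite{CFQ} uses such bands and grids together
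with capped increments, Freedman's inequality and a compensator for the tails.

We replace these steps by one observation. Let $0<s<1$. For every interval $I$,
every $t\in I$ and every $\xi\ne0$, the mean $c_I$ of
$e^{-2\pi i\xi\cdot\gamma}$ over $I$ satisfies
\[
|c_I|^2\lesssim|\xi|^{-s}\,|I|^{-s}\dist(t,T_\xi)^{-s}\,,
\]
where $T_\xi$ has a bounded number of points. In the square function of a
martingale difference, $|c_I|^2$ is multiplied by the square of the mass of $I$.
By a Frostman bound, one factor of the mass absorbs $|I|^{-s}$. The other turns
the sum over $I$ into a Riesz potential, which the same Frostman bound controls.
Khintchine's inequality then gives the decay.

The remaining ideas are borrowed. The martingale decomposition and its
combination with van der Corput's lemma come from \cite{CLS,RS}. Estimating the
Fourier transform of a cascade in a weighted Lebesgue norm is the vector-valued
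martingale method of \cite{CHQW,LQT}; such norms are also used in \cite{OV}. Here
it is important to sum over the intervals at a fixed frequency before taking the
norm, since every arc has bad directions but each direction is bad for few arcs.
The upper bound is obtained by testing in the normal direction as in \cite{RS},
with the Gaussian average used in \cite{CFQ}.

Section \ref{sec:prel} describes the model and proves the standard probabilistic
facts that we need. We show that $\alpha\le\dim_F\mu$ in Section \ref{sec:lb} and
that $\dim_F\mu\le\alpha_{\min}$ in Section \ref{sec:ub}. The inequality
$\alpha_{\min}\le\alpha$ belongs to the multifractal analysis of cascades
\cite{Molchan,Barral} and is quoted as known in \cite{RS}. To cover all weights
satisfying \eqref{eq:W}, we derive it in the Appendix from the law of large
numbers for branching random walks.

\section{Preliminaries}\label{sec:prel}

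\subsection{Notation for cascade measures}\label{sec:model}

Fix an integer $b\ge2$. Let $\Q_n$ be the family of closed $b$-adic subintervals
of $[0,1]$ of length $b^{-n}$, and let $\Q=\bigcup_{n\ge0}\Q_n$. Every $I\in\Q$
carries its own independent copy $W^I$ of $W$. The measure $\nu_0$ is Lebesgue
measure on $[0,1]$, and $\nu_{n+1}$ equals $W^I_i\nu_n$ on the $i$th child of each
$I\in\Q_n$. Let $\F_n$ be generated by the vectors $W^I$ with $|I|>b^{-n}$. Then
$(\nu_n)$ is a martingale for this filtration, and almost surely it converges
weakly to a measure $\nu$ \cite{KP}. We write
\[
\mu_n=\nu_n\circ\gamma^{-1},\quad \mu=\nu\circ\gamma^{-1},\quad
Z_n=\nu_n([0,1]),\quad Z=\nu([0,1])=\lim_{n\to\infty} Z_n\,.
\]
\emph{Non-extinction} is the event $Z>0$. We assume neither that $\gamma$ is
injective nor that it has constant speed.

The weights attached to $I\in\Q_j$ and to its descendants generate a copy of the
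cascade which is independent of $\F_j$. Denoting its total masses by $Z^I_n$ and
$Z^I$, we have
\begin{equation}\label{eq:selfsim}
\nu_{j+n}(I)=\nu_j(I)Z^I_n\,,\qquad
\E\sum_{I\in\Q_j}\nu_j(I)^q=b^{-j\tau(q)}\,.
\end{equation}

The function $\tau$ is concave, $\tau(1)=0$, and $\tau(q)\le q-1$ for $q\ge1$ by
Jensen's inequality. Hence $0\le\alpha\le1$. If all moments are finite, then
$\alpha$ is the value of $\tau'$ at the solution of $q\tau'(q)=\tau(q)$, or
$\lim_{q\to\infty}\tau'(q)$ if there is no solution; this is the expression used
in \cite{RS}.

Unless stated otherwise, the constants in $\lesssim$ are deterministic and depend
only on $b$, $\gamma$, the law of $W$ and the exponents that have been fixed.

\subsection{Auxiliary results for the Mandelbrot cascades}

The first lemma is the classical moment bound of Kahane and Peyri\`ere \cite{KP};
see \cite{DL} for dependent weights. We recall a proof.

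\begin{lemma}\label{lem:KP}
If $q>1$ and $\tau(q)>0$, then $\sup_n\E(Z_n^q)<\infty$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(1+\delta)b^{-\tau(q)}<1$. If $x\ge y$ are the two largest
of $b$ non-negative numbers $x_i$, then
\[
\Bigl(\sum_ix_i\Bigr)^q\le(x+by)^q\le(1+\delta)x^q+Cy^q
\le(1+\delta)\sum_ix_i^q+C\sum_{i\ne j}(x_ix_j)^{q/2}\,,
\]
with $C=C(b,q,\delta)$. Apply this to $Z_{n+1}=\sum_{I\in\Q_1}\nu_1(I)Z_n^I$.
Since $\E\bigl((W_iW_j)^{q/2}\bigr)<\infty$, independence gives
\[
\E(Z_{n+1}^q)\le(1+\delta)b^{-\tau(q)}\,\E(Z_n^q)+C'\,\E(Z_n^{q/2})^2\,.
\]
It is therefore enough to bound $\E(Z_n^{q/2})$. For $q\le2$ it is at most $1$.
For $q>2$ we have $\tau(q/2)>0$ by concavity, and we use induction on the number
of halvings needed to reach $(1,2]$.
\end{proof}

For a measure $\eta$ on $[0,1]$, define the Frostman constant
\[
K_a(\eta)=\sup_{I\in\Q}\frac{\eta(I)}{|I|^a}\,.
\]
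The next lemma is all that the lower bound uses about the sizes of the weights.

\begin{lemma}\label{lem:Frostman}
If $0<a<\alpha$, then $\sup_n\E\bigl(K_a(\nu_n)\bigr)<\infty$.
\end{lemma}

\begin{proof}
Choose $q>1$ with $\tau(q)>aq$. As $a<1$ and $\nu_n$ has constant density on each
interval of $\Q_n$, intervals shorter than $b^{-n}$ do not affect $K_a(\nu_n)$. By
\eqref{eq:selfsim} and Lemma \ref{lem:KP},
\[
\E\bigl(K_a(\nu_n)^q\bigr)\le\sum_{j=0}^nb^{jaq}\,\E\sum_{I\in\Q_j}\nu_n(I)^q
=\sum_{j=0}^nb^{-j(\tau(q)-aq)}\,\E(Z_{n-j}^q)\lesssim1\,.\qedhere
\]
\end{proof}

\subsection{A symmetrization inequality}

The following combination of symmetrization and Khintchine's inequality is
standard; see \cite[Chapters 4 and 6]{LT}. Only first moments appear in it.

\begin{lemma}\label{lem:sym}
Let $2\le p<\infty$, and let $f_1,\dots,f_N$ be independent integrable random
elements of a finite-dimensional subspace of a complex $L^p$ space with norm
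$\|\cdot\|$. Then
\[
\E\Bigl\|\sum_k(f_k-\E f_k)\Bigr\|
\le C_p\,\E\Bigl\|\Bigl(\sum_k|f_k|^2\Bigr)^{1/2}\Bigr\|\,.
\]
\end{lemma}

\begin{proof}
Let $(f_k')$ be an independent copy of $(f_k)$, and let $(\varepsilon_k)$ be
independent uniform signs, independent of both. By Jensen's inequality and the
symmetry of $f_k-f_k'$, the left-hand side is at most
\[
\E\Bigl\|\sum_k(f_k-f_k')\Bigr\|
=\E\Bigl\|\sum_k\varepsilon_k(f_k-f_k')\Bigr\|
\le2\,\E\Bigl\|\sum_k\varepsilon_kf_k\Bigr\|\,.
\]
Khintchine's inequality states that
$\E|\sum\varepsilon_kz_k|^p\le A_p^p\,(\sum|z_k|^2)^{p/2}$ for complex numbers
$z_k$. Fix the $f_k$, apply it at each point and integrate. This shows that the
$p$th moment, and hence the mean, of $\|\sum\varepsilon_kf_k\|$ over the signs
satisfies the required bound.
\end{proof}

\section{The lower bound of the Fourier dimension}\label{sec:lb}

\begin{theorem}\label{thm:lb}
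If $0<\beta<\alpha$, then
$\E\bigl(\sup_{\xi\in\R^2}|\xi|^{\beta/2}|\widehat\mu(\xi)|\bigr)<\infty$.
\end{theorem}

Letting $\beta$ increase to $\alpha$ along a sequence gives $\dim_F\mu\ge\alpha$
almost surely. (For $\alpha=0$ this inequality is trivial.)

We begin with two deterministic lemmas. For an interval $I\subset[0,1]$, let
\[
c_I(\xi)=\frac1{|I|}\int_Ie^{-2\pi i\xi\cdot\gamma(u)}\,du\,.
\]
We use van der Corput's lemma \cite[Chapter V, \S4]{Zygmund}: if $\phi$ is a real
$C^2$ function with $|\phi''|\ge\lambda>0$ on an interval $J$, then
$|\int_Je^{i\phi}|\le C\lambda^{-1/2}$ with an absolute constant $C$.

\begin{lemma}\label{lem:osc}
For each $\xi\neq0$ there is a non-empty set $T_\xi\subset[0,1]$ with
$\#T_\xi\lesssim1$ such that, for all intervals $I\subset[0,1]$ and all $t\in I$,
\[
|c_I(\xi)|^2\lesssim\frac1{|\xi|\,|I|\dist(t,T_\xi)}\,.
\]
\end{lemma}

\begin{proof}
Put $\phi=-2\pi\xi\cdot\gamma$ and $R=|\xi|$. Since $\gamma'$ and $\gamma''$ are
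continuous and linearly independent, there are $c,C>0$, depending only on
$\gamma$, such that $|\phi''|\le CR$ and $\max\{|\phi'|,|\phi''|\}\ge2cR$. By
uniform continuity, $[0,1]$ splits into $O(1)$ closed intervals on each of which
either $|\phi'|\ge cR$ throughout or $|\phi''|\ge cR$ throughout. Form $T_\xi$ by
choosing a minimum point of $|\phi'|$ in each piece. On pieces of both kinds,
\[
|\phi'(t)|\ge cR\dist(t,T_\xi)\,.
\]
So it suffices to prove that
\begin{equation}\label{eq:goal}
|\phi'(t)|\,\Bigl|\int_Ie^{i\phi}\Bigr|^2\lesssim|I|\qquad\text{for } t\in I\,.
\end{equation}

If $|\phi'|\ge\lambda>0$ on an interval $J$, integration by parts gives
\begin{equation}\label{eq:parts}
\Bigl|\int_Je^{i\phi}\Bigr|\le\frac2\lambda+\frac{CR|J|}{\lambda^2}\,.
\end{equation}
Thus the part of $I$ in a piece of the first kind contributes
$O(\min\{1,R^{-1}\})$ to $\int_Ie^{i\phi}$. The part in a piece of the second kind
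contributes $O(R^{-1/2})$ by van der Corput's lemma. Hence
$|\int_Ie^{i\phi}|^2\lesssim R^{-1}$, which proves \eqref{eq:goal} if
$|\phi'(t)|\le2CR|I|$. Otherwise $|\phi'|\ge|\phi'(t)|/2\ge CR|I|$ on $I$, and
\eqref{eq:parts} gives $|\int_Ie^{i\phi}|\le6/|\phi'(t)|$. Multiplying by the
trivial bound $|\int_Ie^{i\phi}|\le|I|$, we again obtain \eqref{eq:goal}.
\end{proof}

The next lemma is the key estimate. Note that no relation between $n$ and $\xi$
is assumed.

\begin{lemma}\label{lem:square}
Let $0<s<a\le1$, and let $\eta$ be a measure on $[0,1]$ whose density is constant
on each interval of $\Q_n$. Then, for all $\xi\ne0$,
\[
\sum_{I\in\Q_n}\Bigl|\int_Ie^{-2\pi i\xi\cdot\gamma}\,d\eta\Bigr|^2
\lesssim K_a(\eta)^2\,b^{-n(a-s)}\,|\xi|^{-s}\,.
\]
\end{lemma}

\begin{proof}
Write $K=K_a(\eta)$. As $|c_I|\le1$, we have $|c_I|^2\le|c_I|^{2s}$. Using
$\eta(I)\le Kb^{-na}$ and then Lemma \ref{lem:osc}, we see that the sum equals
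\begin{align*}
\sum_{I\in\Q_n}\eta(I)^2|c_I(\xi)|^2
&\le Kb^{-na}\sum_{I\in\Q_n}\int_I|c_I(\xi)|^{2s}\,d\eta(t)\\
&\lesssim Kb^{-n(a-s)}|\xi|^{-s}\sum_{u\in T_\xi}\int|t-u|^{-s}\,d\eta(t)\,.
\end{align*}
Since $\eta(B(u,b^{-j}))\le3Kb^{-ja}$, each of the last integrals is at most
$\sum_{j\ge0}b^{(j+1)s}\,3Kb^{-ja}\lesssim K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Fix $\beta<s<a<\alpha$, and take $p\ge2$ so large that $ps-6\ge(p+2)\beta$.
Consider the weighted $L^p$ norm
\[
\|f\|=\Bigl(\int_{|\xi|\ge1}\bigl(|\xi|^{s/2}|f(\xi)|\bigr)^p\,
\frac{d\xi}{|\xi|^3}\Bigr)^{1/p},
\]
for which $|\xi|^{-s/2}$ has finite norm. By Lemma \ref{lem:square}, so do
$\widehat{\mu_0}$ and all the functions $c_I$, $I\in\Q$.

Fix $n\ge0$. For $I\in\Q_n$, let
\[
f_I(\xi)=\int_Ie^{-2\pi i\xi\cdot\gamma}\,d\nu_{n+1}\,.
\]
These functions lie in the span of $\{c_J:J\in\Q_{n+1}\}$, and they are
independent conditionally on $\F_n$. Their sum is $\widehat{\mu_{n+1}}$, which has
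conditional expectation $\widehat{\mu_n}$ because $\E(W_i)=1$. The
Cauchy--Schwarz inequality over the $b$ children of each $I$, followed by Lemma
\ref{lem:square}, gives
\[
\Bigl(\sum_{I\in\Q_n}|f_I(\xi)|^2\Bigr)^{1/2}
\lesssim K_a(\nu_{n+1})\,b^{-n(a-s)/2}\,|\xi|^{-s/2}\,.
\]
Applying Lemma \ref{lem:sym} conditionally on $\F_n$, and then Lemma
\ref{lem:Frostman}, we obtain
\[
\E\|\widehat{\mu_{n+1}}-\widehat{\mu_n}\|
\lesssim\E\bigl(K_a(\nu_{n+1})\bigr)\,b^{-n(a-s)/2}\lesssim b^{-n(a-s)/2}\,.
\]
This is summable in $n$. Almost surely $\widehat{\mu_n}\to\widehat\mu$ pointwise,
so Fatou's lemma yields $\E\|\widehat\mu\|<\infty$.

It remains to pass to a pointwise bound; we may assume $Z>0$. The number
$L=Z(1+2\pi\max|\gamma|)$ bounds both $|\widehat\mu|$ and the Lipschitz constant
of $\widehat\mu$. If $|\xi|\ge2$, then $|\widehat\mu|\ge|\widehat\mu(\xi)|/2$ on
the disc with centre $\xi$ and radius $|\widehat\mu(\xi)|/(2L)\le1/2$. Integrating
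over this disc gives
\[
|\widehat\mu(\xi)|^{p+2}\,|\xi|^{ps/2-3}\lesssim L^2\|\widehat\mu\|^p\,.
\]
By the choice of $p$, it follows that
$|\xi|^{\beta/2}|\widehat\mu(\xi)|\lesssim Z+\|\widehat\mu\|$. The same bound is
trivial for $|\xi|<2$, and its right-hand side has finite expectation.
\end{proof}

\section{The upper bound of the Fourier dimension}\label{sec:ub}

The inequality $\dim_F\mu\le\alpha_{\min}$ involves no randomness. It is
\cite[Lemma 4.1]{RS}, and we prove it by a Gaussian average as in \cite{CFQ}.

\begin{lemma}\label{lem:ub}
Let $\eta$ be a finite measure on $[0,1]$ and let $\zeta=\eta\circ\gamma^{-1}$.
Then $\dim_F\zeta\le\dim(\zeta,x)$ for every $x\in\spt\zeta$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eta$. Suppose that $0\le s<2$ and
$|\widehat\zeta(\xi)|\lesssim|\xi|^{-s/2}$. Given $t\in[0,1]$, let $\theta$ be a
unit vector orthogonal to $\gamma'(t)$, and put
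$h(u)=\theta\cdot(\gamma(u)-\gamma(t))$. By Taylor's theorem,
$|h(u)|\lesssim r^2$ for $u\in B(t,r)$. Since $e^{-\pi v^2}$ is its own Fourier
transform,
\[
\eta(B(t,r))\lesssim\int e^{-\pi h(u)^2/r^4}\,d\eta(u)
\le\int_\R e^{-\pi v^2}\,\bigl|\widehat\zeta(vr^{-2}\theta)\bigr|\,dv
\lesssim r^s\,,
\]
uniformly in $t$ and $r$. As $\gamma'\ne0$, we can split $[0,1]$ into finitely
many intervals on which $\gamma$ is bi-Lipschitz. Hence $\gamma^{-1}(B(x,r))$ is
covered by $O(1)$ intervals of length $O(r)$. Thus $\zeta(B(x,r))\lesssim r^s$,
and $\dim(\zeta,x)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:lb}, Lemma \ref{lem:ub} and Lemma \ref{lem:min} below give
$\alpha\le\dim_F\mu\le\alpha_{\min}\le\alpha$ almost surely on non-extinction.
\end{proof}

\section{Appendix}

We use the Hammersley--Kingman--Biggins theorem
\cite{Hammersley,Kingman,Biggins}, in the form given in \cite[Theorem 1.3]{Shi}.
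Consider a real branching random walk with positions $V(x)$, started at $0$, whose
mean number of offspring exceeds $1$. Suppose that
$\psi(q)=\log\E\sum_{|x|=1}b^{-qV(x)}$ is finite for some $q>0$. Then, almost
surely on survival,
\[
\lim_{n\to\infty}\frac1n\min_{|x|=n}V(x)=-\inf_{q>0}\frac{\psi(q)}q\,.
\]

Take as particles of generation $n$ the intervals $I\in\Q_n$ with $\nu_n(I)>0$,
placed at $-\log\nu_n(I)$. Then $\psi=-\tau$. By \eqref{eq:W}, the left derivative
of $\tau$ at $1$ is $\chi=1-b^{-1}\sum_i\E(W_i\log W_i)>0$, so
$\tau(q)\le\chi(q-1)$ for $0<q<1$. Consequently $\sup_{q>0}\tau(q)/q=\alpha$, and
letting $q\to0$ shows that the mean number of offspring exceeds $1$. The walk
survives when $Z>0$. Therefore, almost surely on non-extinction,
\begin{equation}\label{eq:HKB}
\max_{I\in\Q_n}\nu_n(I)=b^{-n\alpha+o(n)}\,.
\end{equation}

\begin{lemma}\label{lem:min}
Almost surely on non-extinction, $\alpha_{\min}\le\alpha$.
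\end{lemma}

\begin{proof}
Fix $s>\alpha$, and choose $c>0$ with $\rho=\PP(Z>c)>0$; if there is no such $c$,
there is nothing to prove. For $I\in\Q_n$, let
$m(I)=\lim_k\nu_k(I)=\nu_n(I)Z^I$. Since $I$ is closed, $m(I)\le\nu(I)$.

Let $J_n$ be the leftmost interval attaining the maximum in \eqref{eq:HKB}, and
let $A_k$ be the event that $Z^{J_n}>c$ for some $n\ge k$. As $J_n$ is
$\F_n$-measurable, $\PP(A_k\mid\F_n)\ge\rho$ for all $n\ge k$, and L\'evy's
zero--one law gives $\PP(A_k)=1$. Thus $Z^{J_n}>c$ infinitely often, and by
\eqref{eq:HKB},
\[
\limsup_{n\to\infty}\ \max_{J\in\Q_n}\frac{m(J)}{|J|^s}=\infty
\]
almost surely on $\{Z>0\}$.

Apply this to the cascade inside each of the countably many $I\in\Q$. Almost
surely, every $I$ with $m(I)>0$ contains a strictly smaller $J\in\Q$ with
$m(J)\ge|J|^s$. On $\{Z>0\}$ we can therefore find $I_1\supsetneq
I_2\supsetneq\cdots$ in $\Q$ with $\nu(I_k)\ge|I_k|^s$. Let $t$ be their common
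point, and let $C>\max|\gamma'|$. Then
$\mu\bigl(B(\gamma(t),C|I_k|)\bigr)\ge|I_k|^s$ for all $k$, so
$\gamma(t)\in\spt\mu$ and $\dim(\mu,\gamma(t))\le s$. Finally, let $s$ decrease to
$\alpha$ along a sequence.
\end{proof}

\end{document}
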